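\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf Remark}
\newtheorem{Eg}[Thm]{\bf Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}

\title{Parity, strong mixing and asymptotic independence\\ under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions $G$ turn a long-range dependent stationary Gaussian series $\{X_n\}$ into a strongly mixing one. We treat (a) every series with a regular spectral density whose memory parameter $d$ lies below an absolute constant, and (b) those with positive partial correlations and $d<1/6$, which include fractional Gaussian noise with $1/2<H<2/3$. In both cases the answer depends on the parity of $G$ and not on its Hermite rank. If $G$ is even, then $\{G(X_n)\}$ is $\beta$-mixing and $\rho$-mixing at a polynomial rate, and the entire series is asymptotically independent of the fractional Brownian motion generated by $\{X_n\}$. If $G$ is not even, then $\{G(X_n)\}$ is not strongly mixing, and the fractional Brownian motion can be recovered from it. In particular $\{X_n^2\}$, which is Rosenblatt's example of a non-mixing series when $d>1/4$, is mixing when $d$ is small.
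\end{abstract}

\noindent\textbf{AMS Classification:} 60G10, 60G15, 60G22, 60F05

\section{Introduction}

A nonlinear function of a long-range dependent Gaussian series may have summable covariances. Its normalized sums then converge to Brownian motion \cite{BM}, while those of the Gaussian series converge to fractional Brownian motion. Bai and Taqqu \cite{BT13}, building on Nourdin and Rosi\'nski \cite{NR}, proved that the two limits are independent. They conjectured that the same holds for Hermite limits of every order, and Nourdin, Nualart and Peccati \cite{NNP} confirmed this.

These theorems are about sums. They do not say whether the transformed series has lost the memory, or whether its sums only fail to show it. The distinction matters in applications, because the Hermite rank can change under a further transformation whereas a mixing condition is preserved (see \cite{BT18}). We therefore ask when the transformed series is strongly mixing, and when \emph{every} statistic computed from it is asymptotically independent of the long-range dependent limit. The first question goes back to Rosenblatt \cite{Ros} and was taken up in \cite{BT16}. Both papers give negative answers for particular functions, and neither decides the basic case of a short-range dependent square.

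We work in the following setting. Let $\{X_n,\,n\in\Z\}$ be a centered stationary Gaussian series with auto-covariance
\begin{equation}\label{e:f}
\gamma(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\lambda}f(\lambda)\,d\lambda,\qquad
f(\lambda)=|1-e^{i\lambda}|^{-2d}g(\lambda),\qquad 0<d<1/2.
\end{equation}
We call the series \emph{regular} if $g$ is even, $2\pi$-periodic, continuous, strictly positive, of class $C^2$ on $(0,2\pi)$, and
\[
\lambda g'(\lambda)\to0,\qquad \lambda^2g''(\lambda)\to0\qquad\text{as }\lambda\to0 .
\]
Stationary invertible FARIMA$(p,d,q)$ series are regular. So are fractional Gaussian noise with Hurst index $H=d+1/2$ and the series with $\gamma(n)=(1+n^2)^{d-1/2}$. Let $q(n)$ denote the Fourier coefficients of $1/f$. The series has \emph{positive partial correlations} if $q(n)<0$ for all $n\ne0$. This means that any two of its terms are positively correlated given all the others.

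We prove that there is an absolute constant $d_0>0$ such that both questions have the answer ``if and only if the function is even'' whenever $\{X_n\}$ is regular and
\begin{enumerate}[(a)]
\item $d<d_0$, or
\item $d<1/6$ and the partial correlations are positive.
\end{enumerate}
We refer to these as cases (a) and (b). The constant $d_0$ does not depend on $g$, so in case (a) the correlations at short lags may be arbitrarily strong and of either sign. Some restriction on $d$ is necessary, since the square is not mixing when $d>1/4$. We do not identify the exact threshold.

The proof has two parts. An interpolation inequality first bounds the mixing coefficients of $\{|X_n|\}$ in terms of how well the signs of the series can be guessed from the absolute values. We then show that the signs cannot be guessed well. Given the absolute values, the signs form an Ising model, a fact familiar from the study of the Gaussian free field \cite{LW}. In case (b) this model is ferromagnetic and Griffiths' inequality \cite{Gri} suffices. In case (a) it may be frustrated, and we construct sign changes at every scale which preserve the Gaussian law. The construction is guided by the comparison of energy and entropy for one-dimensional models with inverse square interactions \cite{Tho,ACCN}, and it uses auxiliary bonds of Edwards--Sokal type \cite{ES}.

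Section \ref{Sec:Review} reviews the known results. Section \ref{Sec:Main} states the new ones, and Section \ref{Sec:Proof} proves them. Appendix \ref{App:Gauss} contains two Gaussian estimates whose constants do not depend on $g$. Appendix \ref{App:PPC} verifies that the standard models have positive partial correlations.

\section{Review of the known results}\label{Sec:Review}

Assume here and in Section \ref{Sec:Main} that $\gamma(0)=1$. Let $H_k$ be the Hermite polynomials. The \emph{Hermite rank} of a function $G$ with $\E G(X_0)^2<\infty$ is the least $k\ge1$ such that $\E G(X_0)H_k(X_0)\neq0$. The normalized sums of $G(X_n)$ converge to Brownian motion if $k(1-2d)>1$ \cite{BM}, and to a Hermite process of order $k$ if $k(1-2d)<1$ \cite{DM,Taq}. One says that $\{G(X_n)\}$ is short-range dependent (SRD) in the first case and long-range dependent (LRD) in the second.

If $d<1/4$, only rank one is LRD. The corresponding normalized sums are asymptotically proportional to
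\[
Z_N(t)=\frac1{A(N)}\sum_{n=1}^{[Nt]}X_n,\qquad A(N)^2=\Var\Big(\sum_{n=1}^NX_n\Big)\asymp N^{1+2d}.
\]
For centered functions $G_1,\dots,G_J$ of Hermite rank at least two, put
\[
\mathbf S_N(t)=\Big(N^{-1/2}\sum_{n=1}^{[Nt]}G_j(X_n)\Big)_{j=1,\dots,J}.
\]

\begin{Thm}\label{t:BT}\textbf{(Mixed Case \cite{BT13}.)}
If $d<1/4$, then $(\mathbf S_N,Z_N)\ConvFDD(\mathbf B,B_H)$. Here $\mathbf B$ is a multivariate Brownian motion, $B_H$ is a standard fractional Brownian motion with $H=d+1/2$, and the two are independent.
\end{Thm}

For a stationary series, let $\mathcal P$ and $\mathcal F_n$ be the $\sigma$-fields generated by the terms of index at most $0$ and at least $n$. Define
\[
\alpha(n)=\sup_{A\in\mathcal P,\,B\in\mathcal F_n}|P(A\cap B)-P(A)P(B)|,\qquad
\rho(n)=\sup_{U\in L^2(\mathcal P),\,V\in L^2(\mathcal F_n)}|\mathrm{Corr}(U,V)|.
\]
Let $\beta(n)\in[0,1]$ be the total variation distance between the joint law of these two groups of terms and the product of their laws. The series is \emph{strongly mixing} if $\alpha(n)\to0$. It is $\beta$-mixing if $\beta(n)\to0$ and $\rho$-mixing if $\rho(n)\to0$. Each of the last two properties implies the first \cite{Bra}.

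The following is known under long-range dependence. The series $\{X_n\}$ itself is never strongly mixing \cite{HSa}. The series $\{X_n^2\}$ is not strongly mixing if $d>1/4$ \cite{Ros}. A polynomial $G$ may give an SRD series which is not strongly mixing; this happens when some polynomial of $G(X_n)$ is LRD \cite{BT16}. As noted in \cite{BT16}, this criterion says nothing about $G(x)=x^2$ with $d<1/4$.

We shall use two results on Gaussian vectors. The first is Theorem 1(i) of Chen, Dafnis and Paouris \cite{CDP}.

\begin{Thm}\label{t:CDP}
Let $\zeta_1,\dots,\zeta_N$ be centered, jointly Gaussian vectors and let $\kappa\ge1$. Suppose that
\[
\Var\Big(\sum_a\langle u_a,\zeta_a\rangle\Big)\le\kappa\sum_a\Var\langle u_a,\zeta_a\rangle
\]
for all $u_1,\dots,u_N$. Then $\E\prod_a\phi_a(\zeta_a)\le\prod_a\|\phi_a(\zeta_a)\|_\kappa$ for all measurable $\phi_a\ge0$.
\end{Thm}

By martingale convergence and Fatou's lemma, the $\zeta_a$ may have countably many coordinates, with the $u_a$ finitely supported.

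\begin{Thm}\label{t:HS}\textbf{(Helson and Szeg\H{o} \cite{HSz}.)}
Suppose that $\log f=u+\tilde v$, where $u$ is bounded and $\tilde v$ is the conjugate of a function $v$ with $\|v\|_\infty<\pi/2$. Then the maximal correlation $\varrho$ between the linear spans of $\{X_n,\,n\le0\}$ and $\{X_n,\,n\ge1\}$ is less than $1$.
\end{Thm}

This applies to every regular series, with $u=\log g$ and $|v|=2d\,|\arg(1-e^{i\lambda})|\le\pi d$.

\section{Mixing and independence results}\label{Sec:Main}

Throughout this section $\{X_n\}$ is regular, and $d_0\in(0,1/32]$ is the absolute constant of Theorem \ref{t:sign} below. We begin with even functions. It is enough to consider the absolute value.

\begin{Thm}\label{t:mix}\textbf{(Even Case: Mixing.)}
The series $\{|X_n|\}$ satisfies
\[
\beta(n)=O(n^{2d-1/16})\ \text{ in case (a)},\qquad \beta(n)=O(n^{3d-1/2})\ \text{ in case (b)}.
\]
In both cases $\rho(n)=O(n^{-\delta})$ for some $\delta>0$.
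\end{Thm}

The proof is in Section \ref{Sec:mix}. The next theorem shows that arbitrary statistics of the absolute values can be added to the SRD part of Theorem \ref{t:BT}. Let $\mathcal M=\sigma(|X_n|,\,n\in\Z)$.

\begin{Thm}\label{t:ind}\textbf{(Even Case: Independence.)}
Assume case (a) or case (b).
\begin{enumerate}[(i)]
\item For all $t_1,\dots,t_k>0$ and every bounded continuous function $\Psi$,
\[
\E\big[\Psi(Z_N(t_1),\dots,Z_N(t_k))\,\big|\,\mathcal M\big]\longrightarrow\E\Psi(B_H(t_1),\dots,B_H(t_k))\quad\text{in }L^1.
\]
\item Let $\mathbf T_N$ be any $\mathcal M$-measurable random vectors such that $(\mathbf T_N,\mathbf S_N)\ConvFDD(\mathbf T,\mathbf B)$. Then $(\mathbf T_N,\mathbf S_N,Z_N)\ConvFDD(\mathbf T,\mathbf B,B_H)$, where $B_H$ is independent of $(\mathbf T,\mathbf B)$.
\end{enumerate}
\end{Thm}

The proof is in Section \ref{Sec:ind}. All other functions behave in the opposite way, whatever their Hermite rank. By ``even'' we always mean that $G(x)=G(-x)$ for almost every $x$.

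\begin{Thm}\label{t:odd}\textbf{(Non-Even Case.)}
Let $0<d<1/2$, and let $G:\R\to\R^J$ be a Borel function which is not even. Then there are an integer $L$ and a bounded Borel function $\Phi$ such that, for every $t>0$,
\[
\frac1{A(N)}\sum_{n=1}^{[Nt]}\Phi\big(G(X_n),\dots,G(X_{n+L})\big)-Z_N(t)\longrightarrow0\quad\text{in }L^2 .
\]
The series $\{G(X_n)\}$ is not strongly mixing.
\end{Thm}

The proof is in Section \ref{Sec:odd}. The three theorems together give a classification.

\begin{Cor}\label{c:class}
In cases (a) and (b), the following are equivalent for a Borel function $G:\R\to\R^J$:
\begin{enumerate}[(i)]
\item $G$ is even;
\item $\{G(X_n)\}$ is strongly mixing;
\item $\{G(X_n)\}$ is $\beta$-mixing and $\rho$-mixing at polynomial rates;
\item $\sup_E|P(E\cap\{Z_N(1)\le x\})-P(E)P(Z_N(1)\le x)|\to0$ for every $x$, where $E$ ranges over $\sigma(G(X_n),\,n\in\Z)$.
\end{enumerate}
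\end{Cor}

The next proposition, proved in Appendix \ref{App:PPC}, lists models which fall under case (b) when $d<1/6$.

\begin{Pro}\label{p:PPC}
The following series have positive partial correlations:
\begin{enumerate}[(i)]
\item FARIMA$(0,d,0)$;
\item regular series with $\gamma(n)=\int_{[0,1)}t^{|n|}\mu(dt)$ for a positive measure $\mu$;
\item fractional Gaussian noise with $1/2<H\le2/3$.
\end{enumerate}
\end{Pro}

\begin{Eg}
Let $\{X_n\}$ be fractional Gaussian noise with $1/2<H<2/3$. Then $\{H_k(X_n)\}$ is SRD for every $k\ge2$, and it is strongly mixing exactly when $k$ is even. Thus $\{X_n^2-1\}$ is mixing and $\{X_n^3-3X_n\}$ is not, although the covariances of the second series decay faster. In Theorem \ref{t:ind}(ii), the vector $\mathbf T_N$ may consist of maxima, quantiles, $U$-statistics or infinite-variance sums computed from the $X_n^2$.
\end{Eg}

\begin{Rem}
For functions of several consecutive terms, invariance under a single global change of sign is not enough. The series $\{X_nX_{n+1}\}$ has summable covariances when $d<1/4$. However, it determines $|\sum_{n\in I}\mathrm{sgn}\,X_n|$ for every interval $I$. For $I=(-N,0]$ and $I=(N,2N]$ these variables, divided by $A(N)$, converge to the absolute values of two correlated normal variables. Hence $\{X_nX_{n+1}\}$ is not strongly mixing.
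\end{Rem}

Case (a) rests on the following result. It says that the sign of one term cannot be guessed from all the absolute values together with all the distant signs. Define
\begin{equation}\label{e:theta}
\theta(r)=\E\Big(\E\big[\,\mathrm{sgn}\,X_0\ \big|\ |X_i|,\,i\in\Z;\ X_i,\,|i|\ge r\,\big]\Big)^2 .
\end{equation}

\begin{Thm}\label{t:sign}\textbf{(Loss of the Signs.)}
There is an absolute constant $d_0\in(0,1/32]$ such that $\theta(r)=O(r^{-1/8})$ for every regular series with $d<d_0$.
\end{Thm}

The proof is in Section \ref{Sec:sign}.

\begin{Rem}
The constant $d_0$ produced by the proof is small, and we have not evaluated it. We do not claim that $1/6$ or the rates in Theorem \ref{t:mix} are optimal. In particular, we do not decide whether the square of fractional Gaussian noise is mixing for $2/3\le H<3/4$.
\end{Rem}

\section{Proofs of the mixing and independence results}\label{Sec:Proof}

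The letter $K$ denotes constants which may depend on the series. The letters $C$ and $c$ denote positive \emph{absolute} constants. The variance of the series is arbitrary unless stated otherwise.

\subsection{Preliminary lemmas}

For $0<|d|<1/2$ and $n\ge1$, the $n$-th Fourier coefficient of $|1-e^{i\lambda}|^{-2d}$ is
\begin{equation}\label{e:farima}
c_d\,\frac{\Gamma(n+d)}{\Gamma(n+1-d)},\qquad c_d=\frac{\Gamma(1-2d)\sin(\pi d)}{\pi}.
\end{equation}

\begin{Lem}\label{l:coef}
For a regular series, as $n\to\infty$,
\[
\gamma(n)\sim g(0)c_d\,n^{2d-1},\qquad q(n)\sim g(0)^{-1}c_{-d}\,n^{-1-2d},\qquad \gamma(n+1)-\gamma(n)=O(n^{2d-2}).
\]
\end{Lem}

\begin{proof}
Let $R$ be periodic and $C^2$ away from the origin, with $R^{(k)}(\lambda)=O(|\lambda|^{s-k})$ for $k=0,1,2$ and some $s\in(-1,1)$. Split $R$ by a smooth cutoff at $|\lambda|\asymp1/n$. Bound the inner part directly, and integrate the outer part twice by parts. This shows that the Fourier coefficients of $R$ are $O(n^{-1-s})$. The same holds with $o$ in place of $O$.

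Apply the $o$ version to $f-g(0)|1-e^{i\lambda}|^{-2d}$ and to $1/f-g(0)^{-1}|1-e^{i\lambda}|^{2d}$, and use (\ref{e:farima}). Apply the $O$ version to $(1-e^{i\lambda})f$.
\end{proof}

For a finite set $\Lambda\subset\Z$, write $Q_\Lambda=(q(i-j))_{i,j\in\Lambda}$ and
\[
\Q_\Lambda(x)=\frac12\sum_{i,j\in\Lambda}q(i-j)x_ix_j .
\]
A positive definite matrix with nonpositive off-diagonal entries is called a \emph{Stieltjes matrix}. Its inverse has nonnegative entries.

\begin{Lem}\label{l:gauss}
Let $\{X_n\}$ be regular.
\begin{enumerate}[(i)]
\item For finite $\Lambda$, the conditional density of $X_\Lambda$ given $X_{\Lambda^c}$ is proportional to
\[
\exp\Big(-\Q_\Lambda(x)-\sum_{i\in\Lambda,\,j\notin\Lambda}q(i-j)x_iX_j\Big).
\]
\item If the partial correlations are positive and $V$ is finite, then the inverse covariance matrix of $X_V$ is a Stieltjes matrix.
\item If $d<1/4$, then $\Var\big(\E[X_0\mid X_j,\,j\ge r]\big)\le Kr^{2d-1}$ for $r\ge1$.
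\end{enumerate}
\end{Lem}

\begin{proof}
(i) The sequence $q$ is summable. The variables $X_i^*=\sum_jq(i-j)X_j$ satisfy $\E X_i^*X_j=\delta_{ij}$ and $\E X_i^*X_j^*=q(i-j)$. Hence $Q_\Lambda^{-1}X^*_\Lambda$ is independent of $X_{\Lambda^c}$ and has covariance $Q_\Lambda^{-1}$. This is (i).

(ii) The vector $Q_\Lambda^{-1}X_\Lambda^*$ is the projection of $X_\Lambda$ on the span of $X_\Lambda^*$. The $X_i^*$ correspond to the functions $e^{ik\lambda}/f$, $k\in\Z$, which are complete in $L^2(f)$. Therefore $Q_\Lambda^{-1}(i,j)\to\gamma(i-j)$ as $\Lambda\uparrow\Z$. With $W=\Lambda\setminus V$, the inverse of the $V\times V$ block of $Q_\Lambda^{-1}$ is $Q_V-Q_{VW}Q_W^{-1}Q_{WV}$. Its off-diagonal entries are nonpositive. This property passes to the limit, since the covariance matrix of $X_V$ is nonsingular.

(iii) Put $u(j)=\gamma(|j|\vee r)$. If $\zeta=\sum_{j\ge r}a_jX_j$ is a finite sum with variance one, then $\E X_0\zeta=\sum a_ju(j)$. By the Parseval identity and the inequalities of Cauchy--Schwarz and H\"older,
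\[
(\E X_0\zeta)^2\le\frac1{2\pi}\int\frac{|\hat u|^2}{f}\le K\Big(\sum_ju(j)^2\Big)^{1-d}\Big(\sum_j(u(j+1)-u(j))^2\Big)^{d}.
\]
By Lemma \ref{l:coef}, the two sums are $O(r^{4d-1})$ and $O(r^{4d-3})$.
\end{proof}

\begin{Lem}\label{l:noise}
For every sufficiently small $\varepsilon>0$, a regular series can be realized as
\begin{equation}\label{e:split}
X_n=Y_n+\sqrt\varepsilon\,\xi_n ,
\end{equation}
where $\{Y_n\}$ is regular with the same $d$, and the $\xi_n$ are i.i.d.\ standard normal and independent of $\{Y_n\}$. If $\{X_n\}$ has positive partial correlations, so does $\{Y_n\}$.
\end{Lem}

\begin{proof}
For $\varepsilon<\min f$, the function $f-\varepsilon$ is the spectral density of a regular series. The norm $\|a\|=\sup_n(1+|n|)^{1+2d}|a(n)|$ satisfies $\|a*b\|\le K\|a\|\|b\|$, and $\|q\|<\infty$. Since $1/(f-\varepsilon)=\sum_{k\ge0}\varepsilon^kf^{-k-1}$, the Fourier coefficients of $1/(f-\varepsilon)$ differ from $q$ by $O(\varepsilon)$ in this norm. If the partial correlations are positive, then $q(n)\le-|n|^{-1-2d}/K$ for all $n\ne0$ by Lemma \ref{l:coef}. The last claim follows.
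\end{proof}

We now come to the inequalities which reduce both theorems of the even case to a question about signs. Let $V$ be finite, let $\zeta\sim N(0,\Sigma)$ be a nondegenerate vector in $\R^V$, and let $\sigma_i=\mathrm{sgn}\,\zeta_i$. Write $|\zeta|=(|\zeta_i|)_{i\in V}$ and
\[
m_{ij}=\E\big[\sigma_i\sigma_j\,\big|\,|\zeta|\big],\qquad \omega_\Sigma(i,j)=\E m_{ij}^2 .
\]

\begin{Lem}\label{l:key}
Let $F:\R^V\to[-1,1]$ be Borel and even in each coordinate. Put $\tilde F(y)=\E F(y+\sqrt\varepsilon\,\xi)$, where $\xi$ is standard normal in $\R^V$.
\begin{enumerate}[(i)]
\item For every $h\in\R^V$,
\[
\E\Big(\sum_ih_i\partial_i\tilde F(\zeta)\Big)^2\le\frac1\varepsilon\Big(\sum_{i,j}h_i^2h_j^2\,\omega_\Sigma(i,j)\Big)^{1/2}.
\]
\item If $\Sigma_s$, $0\le s\le1$, is a $C^1$ path of positive definite matrices and $\zeta^s\sim N(0,\Sigma_s)$, then
\[
|\E\tilde F(\zeta^1)-\E\tilde F(\zeta^0)|\le\frac1\varepsilon\int_0^1\Big(\sum_{i,j}\dot\Sigma_s(i,j)^2\,\omega_{\Sigma_s}(i,j)\Big)^{1/2}ds .
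\]
\end{enumerate}
\end{Lem}

\begin{proof}
We have
\[
\partial_i\tilde F(y)=\varepsilon^{-1/2}\,\E[F(y+\sqrt\varepsilon\xi)\xi_i],\qquad
\partial_{ij}\tilde F(y)=\varepsilon^{-1}\,\E[F(y+\sqrt\varepsilon\xi)(\xi_i\xi_j-\delta_{ij})].
\]
Bessel's inequality gives bounds which do not depend on the size of $V$:
\[
\sum_i(\partial_i\tilde F)^2\le\varepsilon^{-1},\qquad\sum_{i,j}(\partial_{ij}\tilde F)^2\le2\varepsilon^{-2}.
\]
The function $\tilde F$ is even in each coordinate. Hence $\partial_i\tilde F(\zeta)=\sigma_i\,\partial_i\tilde F(|\zeta|)$ and $\partial_{ij}\tilde F(\zeta)=\sigma_i\sigma_j\,\partial_{ij}\tilde F(|\zeta|)$. Conditioning on $|\zeta|$, we see that the left-hand side of (i) equals
\[
\E\sum_{i,j}h_ih_jm_{ij}\,\partial_i\tilde F(|\zeta|)\,\partial_j\tilde F(|\zeta|).
\]
Similarly, with $m_{ij}$ computed for $\zeta^s$, the Gaussian interpolation formula gives
\[
\frac d{ds}\E\tilde F(\zeta^s)=\frac12\sum_{i,j}\dot\Sigma_s(i,j)\,\E\partial_{ij}\tilde F(\zeta^s)
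=\frac12\,\E\sum_{i,j}\dot\Sigma_s(i,j)\,m_{ij}\,\partial_{ij}\tilde F(|\zeta^s|).
\]
Both claims now follow from the inequalities of Cauchy--Schwarz and Jensen.
\end{proof}

\begin{Lem}\label{l:grif}
If $\Sigma^{-1}$ is a Stieltjes matrix, then $\omega_\Sigma(i,j)\le\mathrm{Corr}(\zeta_i,\zeta_j)$.
\end{Lem}

\begin{proof}
Given $|\zeta|$, the law of the signs is proportional to $\exp(\sum_{k<l}J_{kl}\sigma_k\sigma_l)$, where $J_{kl}=-\Sigma^{-1}(k,l)|\zeta_k\zeta_l|\ge0$. Expanding the exponential gives Griffiths' inequality $m_{ij}\ge0$. Therefore
\[
\E m_{ij}^2\le\E m_{ij}=\E\sigma_i\sigma_j=\frac2\pi\arcsin\mathrm{Corr}(\zeta_i,\zeta_j)\le\mathrm{Corr}(\zeta_i,\zeta_j).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:sign}}\label{Sec:sign}

Multiplying the series by a constant does not change $\theta$. We may thus assume that $g(0)=1$, and also that $d\le1/4$. All intervals are intervals of integers. For disjoint finite intervals $B$ and $B'$, put
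\[
U(B,B')=\max_{J\subset B,\ J'\subset B'}\Big|\sum_{i\in J,\,j\in J'}q(i-j)X_iX_j\Big|,
\]
where the maximum is over subintervals. The next two lemmas are proved in Appendix \ref{App:Gauss}. The series enters them only through $d$ and a length $\ell_0$, which may depend on $f$. This is why $d_0$ is absolute.

\begin{Lem}\label{l:dec}
Let $0<\delta\le1$ and $B_1,\dots,B_N\subset\Z$. Suppose that $|i-j|\ge\max(\ell_0,\delta(|i|+|j|))$ whenever $i$ and $j$ belong to different sets. Then, with $\kappa=C\delta^{-1/2}$,
\[
\E\prod_a\phi_a(X_{B_a})\le\prod_a\|\phi_a(X_{B_a})\|_\kappa\qquad\text{for all measurable }\phi_a\ge0 .
\]
\end{Lem}

\begin{Lem}\label{l:energy}
Let $\dist(B,B')\ge r\ge\ell_0$.
\begin{enumerate}[(i)]
\item If $|B|,|B'|\le20r$, then $\|U(B,B')\|_p\le Cpd\,\sqrt{|B||B'|}/r$ for all $p\ge1$.
\item If $|B|,|B'|\le R$, then $\E\exp(cU(B,B')/d)\le2(1+R/r)$.
\end{enumerate}
\end{Lem}

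We want to change the signs of the series to the right of a point, without changing its law. At a fixed point the change of energy is too large. We therefore let the point depend on the series.

Let $I=(u,u+\ell]$, where $\ell$ is a multiple of $3$. A \emph{cut} of $I$ is an integer $t\in[u+\ell/3,u+2\ell/3]$. For $x\in\R^I$, let $x^t$ be obtained from $x$ by changing the signs of the coordinates $i>t$. A \emph{cutting rule} for $I$ is a family of Borel functions $\pi_t\ge0$ on $\R^I$, indexed by the cuts, such that
\begin{equation}\label{e:rule}
\sum_t\pi_t\le1,\qquad\pi_t(-x)=\pi_t(x),\qquad\pi_t(x)e^{-\Q_I(x)}=\pi_t(x^t)e^{-\Q_I(x^t)}.
\end{equation}
The rule selects $t$ with probability $\pi_t(X_I)$, and otherwise it fails. Let $s(\ell)$ be the supremum of the success probability $\E\sum_t\pi_t(X_I)$ over all rules. By stationarity it does not depend on $u$.

\begin{Lem}\label{l:cut}
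For every $\eta\in(0,1/2)$ there is $d(\eta)>0$, depending only on $\eta$, with the following property. If $d<d(\eta)$, then there is $\ell_1$ such that $s(2^k\ell_1)>1-\eta$ for all large $k$.
\end{Lem}

\begin{proof}
Using a single cut $t$, with $\pi_t(x)=\min(1,e^{\Q_I(x)-\Q_I(x^t)})$, shows that $s(\ell)>0$. We claim that for $\ell\ge3\ell_0$ and $N\ge1$,
\begin{equation}\label{e:rec}
s(8N\ell)\ge(2N)^{-Cd}\Big(1-e^{-c\,s(\ell)\sqrt N}-\frac1N\Big).
\end{equation}

Let $I=(0,8N\ell]$. For $b=1,\dots,N$, put $u_b=8N\ell/3+2(b-1)\ell$ and $I_b=(u_b,u_b+\ell]$. These intervals lie in the middle third of $I$. Equip each of them with a translate of one rule $\pi$, with success probability $s$, and let $\phi_b(x)=1-\sum_t\pi_t(x_{I_b})$. Put $R_b=\Q_I-\Q_{I_b}$. For a cut $t$ of $I_b$, define
\[
\pi'_t(x)=\Big(\prod_{a<b}\phi_a(x)\Big)\,\pi_t(x_{I_b})\,\min\big(1,e^{R_b(x)-R_b(x^t)}\big),
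\]
and let $\pi'_t=0$ for the other cuts of $I$. In words, we take the first successful subinterval and apply a Metropolis correction for the remaining energy. We have
\[
\pi'_t(x)e^{-\Q_I(x)}=\Big(\prod_{a<b}\phi_a(x)\Big)\cdot\pi_t(x_{I_b})e^{-\Q_{I_b}(x)}\cdot\min\big(e^{-R_b(x)},e^{-R_b(x^t)}\big).
\]
Each of the three factors is unchanged by $x\mapsto x^t$ and by $x\mapsto-x$. Hence $\pi'$ is a cutting rule for $I$. Moreover,
\begin{equation}\label{e:succ}
\sum_t\pi'_t(X_I)\ge e^{-\Delta}\Big(1-\prod_b\phi_b(X_I)\Big),\qquad\Delta=\max_b\ \max_{t\text{ cut of }I_b}|R_b(X_I^t)-R_b(X_I)|.
\end{equation}
Lemma \ref{l:dec}, with $\delta=1/(16N)$, gives $\E\prod_b\phi_b\le(1-s)^{N/\kappa}\le e^{-cs\sqrt N}$.

The difference $R_b(x^t)-R_b(x)$ is the sum of $-2q(i-j)x_ix_j$ over the two rectangles $(0,u_b]\times(t,8N\ell]$ and $(u_b,t]\times(u_b+\ell,8N\ell]$. At $x=X_I$, its absolute value is therefore at most
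\[
2U\big((0,u_b],(u_b+\ell/3,8N\ell]\big)+2U\big((u_b,u_b+2\ell/3],(u_b+\ell,8N\ell]\big).
\]
By Lemma \ref{l:energy}(ii), each of these $2N$ variables $U$ satisfies $\E e^{cU/d}\le50N$. Markov's inequality then gives $P(\Delta>Cd\log(2N))\le1/N$. Taking expectations in (\ref{e:succ}) and letting $s\uparrow s(\ell)$ proves (\ref{e:rec}).

We use (\ref{e:rec}) twice. First, let $N$ be a power of $2$ with $C_1s(\ell)^{-2}\le N<2C_1s(\ell)^{-2}$, where the absolute constant $C_1$ makes the bracket in (\ref{e:rec}) at least $1/2$. If $d$ is below an absolute constant, then
\[
s(8N\ell)\ge\tfrac12(4C_1)^{-Cd}s(\ell)^{2Cd}\ge\tfrac14\sqrt{s(\ell)} .
\]
The iterates of $s\mapsto\sqrt s/4$ converge to $1/16$ from every positive starting point. Thus $s(\ell_1)\ge1/32$ for some $\ell_1\ge3\ell_0$, however small the initial success probability is.

Next, choose a power of two $N_1=N_1(\eta)$ such that the bracket is at least $1-\eta/2$ whenever $s(\ell)\ge1/32$ and $N\ge N_1$. Take $d$ so small that $(4N_1)^{-Cd}\ge1-\eta/2$. Then $s(\ell)\ge1/32$ implies that both $s(8N_1\ell)$ and $s(16N_1\ell)$ exceed $1-\eta$. Every large power of $2$ is a product of factors $8N_1$ and $16N_1$, and the lemma follows.
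\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign}]
Let $\eta$ be a small absolute constant, to be fixed below, and let $d<d(\eta)$. By Lemma \ref{l:cut}, there is a multiple $r_0\ge6\ell_0$ of $6$ such that $s(r_k)>1-\eta$ for all $k\ge0$, where $r_k=2^kr_0$.

\emph{Step 1: cuts.} The \emph{windows} of level $k\ge0$ are $W_k^+=(r_k,r_{k+1}]$ and $W_k^-=-W_k^+$. The \emph{cells} of level $k$ are the thirds of these two windows. The interval $[-r_0,r_0]$ is the only cell of level $-1$. Fix $m\ge1$ and let $\Lambda=[-r_m,r_m]$. For $k<m$, let $A_k$ be the union of the cells of level $k$, and let $A_m=\Lambda^c$.

Give each window in $\Lambda$ a cutting rule whose failure probability is at most $\eta$. Given $X$, run these rules independently. Say that level $j\in[0,m-1]$ is \emph{cut} if the rules in $W_j^-$ and $W_j^+$ both succeed, with outcomes $t_j^-$ and $t_j^+$. In that case, let $\tau_j$ be the map which changes the signs on $(t_j^-,t_j^+]$. These commuting involutions generate a finite group $\mathcal T$, which depends only on the outcomes.

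By Lemma \ref{l:gauss}(i), the conditional density of $X_\Lambda$ given $X_{\Lambda^c}$ is proportional to
\[
\exp\Big(-\sum_W\Q_W(x)-\Q'(x)-\sum_{k\le l}\Q_{kl}(x)\Big),
\]
where $x_j=X_j$ for $j\notin\Lambda$ and the terms are as follows. The first sum is over the windows in $\Lambda$. The term $\Q'$ consists of $\Q_{[-r_0,r_0]}$ and of the interactions $q(i-j)x_ix_j$ between adjacent cells which do not lie in a common window, at least one of them in $\Lambda$. The term $\Q_{kl}$ consists of the interactions between non-adjacent cells which do not lie in a common window, one in $A_k$ and the other in $A_l$. Here $-1\le k<m$ and $0\le l\le m$.

The joint density of $X_\Lambda$ and the outcomes is obtained by multiplying by the probabilities of the outcomes. It has the form
\begin{equation}\label{e:joint}
w(x)\prod_{k\le l}e^{-\Q_{kl}(x)},\qquad\text{where }w(\tau x)=w(x)\text{ for all }\tau\in\mathcal T .
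\end{equation}
Indeed, $\tau_j$ acts as $x\mapsto\pm x^t$ on the two windows of level $j$, and as $x\mapsto\pm x$ on every other window, so (\ref{e:rule}) applies. It preserves $\Q'$ because two adjacent cells which do not lie in a common window receive the same constant sign. Note also that $\tau_j$ preserves $\Q_{kl}$ unless $k\le j\le l$.

\emph{Step 2: bonds.} Put $\overline\Q_{kl}(x)=\max_{\tau\in\mathcal T}\Q_{kl}(\tau x)$. Given $X$ and the outcomes, declare the bonds $[k,l]$ \emph{closed}, independently, with probabilities $\exp(\Q_{kl}(X)-\overline\Q_{kl}(X))$. The other bonds are \emph{open}. When the bonds are included in the joint density (\ref{e:joint}), a closed bond contributes $e^{-\overline\Q_{kl}}$, which is invariant under $\mathcal T$. An open bond contributes $e^{-\Q_{kl}}-e^{-\overline\Q_{kl}}$, which is invariant under $\tau_j$ for $j\notin[k,l]$.

Call the interval $[k,l]$ \emph{blocked} if its bond is open, or if $k=l$ and level $k$ is not cut. Suppose that some $j\in[0,m-1]$ lies in no blocked interval. Then the conditional law of $X_\Lambda$, given $X_{\Lambda^c}$, the outcomes and the bonds, is invariant under $\tau_j$. This map preserves all absolute values and changes the sign of $X_0$. The conditional mean of $\mathrm{sgn}\,X_0$ is thus zero, even when the absolute values are also given. By Jensen's inequality,
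\begin{equation}\label{e:cover}
\theta(r_m+1)\le P\big(\text{the blocked intervals cover }[0,m-1]\big).
\end{equation}

\emph{Step 3: the probability of a cover.} Let $U_{kl}=8\sum U(B,B')$, where the sum is over the pairs of cells which occur in $\Q_{kl}$. Each $\tau\in\mathcal T$ divides a cell into at most two intervals and acts by a constant sign on each. Hence $|\Q_{kl}(\tau X)|\le U_{kl}/2$, and the bond $[k,l]$ is open with conditional probability at most $U_{kl}$.

Two non-adjacent cells of levels $k\le l$ which do not lie in a common window are at distance at least $r_l/6$. Lemma \ref{l:energy}(i) therefore gives
\[
\|U_{kl}\|_p\le Cpd\,2^{-(l-k)/2};
\]
for $l=m$ one sums a geometric series over the levels outside $\Lambda$. Put
\[
\phi_{[k,l]}=U_{kl}+\mathbf 1_{\{k=l\}}\,P(\text{level $k$ is not cut}\mid X).
\]
This is a function of the $X_i$ with $i\in A_k\cup A_l$.

Let $\mathcal J$ be a family of intervals $[k,l]$, no two of which meet or are adjacent. Given $X$, the probability that all of them are blocked is at most $\prod_{J\in\mathcal J}\phi_J$. The corresponding sets $A_k\cup A_l$ satisfy the hypothesis of Lemma \ref{l:dec} with $\delta=1/3$. Hence, for an absolute $\kappa$,
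\[
P(\text{all $J\in\mathcal J$ are blocked})\le\prod_{J\in\mathcal J}\|\phi_J\|_\kappa\le\prod_{J\in\mathcal J}\eta'\,2^{-|J|/2},\qquad\eta'=C(d+\eta^{1/\kappa}).
\]

Suppose that the blocked intervals cover $[0,m-1]$. Select a longest one, discard those which meet it or are adjacent to it, and repeat. Each discarded interval lies in the concentric triple of a selected one. We thus obtain a family $\mathcal J$ as above with $\sum_{J\in\mathcal J}|J|\ge m/3$. Such a family has at most one interval starting at each $k\in[-1,m-1]$. Write $2^{-|J|/2}=2^{-2|J|/5}\,2^{-|J|/10}$ and sum over the families. Then (\ref{e:cover}) gives
\[
\theta(r_m+1)\le2^{-2m/15}\Big(1+\eta'\sum_{n\ge1}2^{-n/10}\Big)^{m+1}\le2^{-2m/15}(1+14\eta')^{m+1}.
\]
Now fix $\eta$, and then $d_0\le\min(d(\eta),1/32)$, so that $1+14\eta'\le2^{1/120}$ whenever $d<d_0$. Both choices are absolute, and they give $\theta(r_m+1)\le2\cdot2^{-m/8}$. Since $\theta$ is nonincreasing, the theorem follows.
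\end{proof}

\subsection{Proof of Theorem \ref{t:mix}}\label{Sec:mix}

Write $X=Y+\sqrt\varepsilon\,\xi$ as in (\ref{e:split}). The covariance of $Y$ at nonzero lags is $\gamma$. Let $A\subset(-\infty,0]$ and $B\subset[n,\infty)$ be finite, let $V=A\cup B$, and let $\Sigma$ be the covariance matrix of $Y_V$.

We shall join $\Sigma_1=\Sigma$ to a block diagonal matrix $\Sigma_0$ by a path which satisfies
\begin{equation}\label{e:goal}
\sum_{i,j\in V}\dot\Sigma_s(i,j)^2\,\omega_{\Sigma_s}(i,j)\le Kn^{-b}
\end{equation}
uniformly in $s$, $A$ and $B$. Here $b=1/8-4d$ in case (a) and $b=1-6d$ in case (b). By Lemma \ref{l:key}(ii), the law of $(|X_A|,|X_B|)$ is then within $Kn^{-b/2}$ of a product measure in total variation. It is therefore within $3Kn^{-b/2}$ of the product of its own marginals. Taking the supremum over $A$ and $B$ gives the stated bounds on $\beta(n)$.

\medskip
\emph{Case (a).} Let $Y'$ be an independent copy of $Y$, and put $\zeta^s=(Y_A,\ sY_B+\sqrt{1-s^2}\,Y_B')$. Then $\dot\Sigma_s(i,j)=\gamma(i-j)$ if $i$ and $j$ lie in different blocks, and $\dot\Sigma_s(i,j)=0$ otherwise.

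Let $i\in A$ and $j\in B$. Both $|\zeta^s|$ and $\mathrm{sgn}\,\zeta_j^s$ are functions of $|Y|$, of $Y'$, and of the $Y_k$ with $|k-i|\ge n-i$. By Jensen's inequality, $\omega_{\Sigma_s}(i,j)\le\theta(n-i)$, where $\theta$ is computed for the series $Y$. By Theorem \ref{t:sign}, the left-hand side of (\ref{e:goal}) is at most
\[
2\sum_{r\ge n}\theta(r)\sum_{k\ge r}\gamma(k)^2\le K\sum_{r\ge n}r^{-1/8}\,r^{4d-1}\le Kn^{4d-1/8}.
\]

\emph{Case (b).} Here we interpolate the inverse matrices, in order to preserve the Stieltjes property. By Lemma \ref{l:gauss}(ii), we have $\Sigma^{-1}=D-J$, where $D$ is a block diagonal Stieltjes matrix and $J$ has nonnegative entries and zero diagonal blocks. Put $T=D^{-1/2}JD^{-1/2}$.

The singular values of the off-diagonal block of $T$ are the canonical correlations of $Y_A$ and $Y_B$. Indeed, a singular value decomposition reduces $I-T$ to diagonal ones and blocks $\left(\begin{smallmatrix}1&-t\\-t&1\end{smallmatrix}\right)$, and the inverse of such a block has correlation $t$. By Theorem \ref{t:HS}, the norm $\|T\|$ is thus bounded away from $1$, uniformly in $A$ and $B$. Define
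\[
\Sigma_s=(D-sJ)^{-1}=\sum_{k\ge0}s^kP_k,\qquad P_k=D^{-1/2}T^kD^{-1/2}=(D^{-1}J)^kD^{-1}.
\]
Every $P_k$ has nonnegative entries. Hence $0\le\Sigma_s\le\Sigma$ entrywise. Also $\Sigma_s(i,i)\ge1/\Sigma^{-1}(i,i)\ge\min f-\varepsilon>0$. Lemma \ref{l:grif} now gives
\begin{equation}\label{e:omega}
\omega_{\Sigma_s}(i,j)\le K(1+|i-j|)^{2d-1}.
\end{equation}

It remains to bound $\dot\Sigma_s$. Put $r_i=n-i$ for $i\in A$ and $r_i=i$ for $i\in B$. The difference $\Sigma(i,i)-P_0(i,i)$ is the variance of the conditional mean of $Y_i$ given the other block. By Lemma \ref{l:gauss}(iii) and time reversal,
\[
|TD^{-1/2}e_i|^2=P_2(i,i)\le\Sigma(i,i)-P_0(i,i)\le Kr_i^{2d-1},
\]
where $e_i$ is the $i$-th unit vector. For $k\ge2$ it follows that $P_k(i,j)\le K\|T\|^{k-2}(r_ir_j)^{d-1/2}$.

The entry $P_1(i,j)$ vanishes if $i$ and $j$ lie in the same block. Otherwise it is at most $\gamma(i-j)$, and $|i-j|\ge\max(r_i,r_j)$. Altogether,
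\[
0\le\dot\Sigma_s(i,j)\le\sum_{k\ge1}kP_k(i,j)\le K(r_ir_j)^{d-1/2}.
\]
We always have $|i-j|\ge|r_i-r_j|$, and each $r\ge n$ equals $r_i$ for at most two indices $i$. The left-hand side of (\ref{e:goal}) is thus at most
\[
K\sum_{r\ge n}r^{2d-1}\sum_{r'\ge r}(r')^{2d-1}(1+r'-r)^{2d-1}\le K\sum_{r\ge n}r^{6d-2}\le Kn^{6d-1},
\]
because $d<1/6$.

\medskip
\emph{The coefficient $\rho(n)$.} Let $\mathcal P$ and $\mathcal F_n$ refer to the series $\{|X_n|\}$. Consider the operator $\phi\mapsto\E[\phi\mid\mathcal P]-\E\phi$ on $\mathcal F_n$-measurable variables. Its norm from $L^\infty$ to $L^1$ is at most $2\beta(n)$.

Let $p=1+\varrho<2$, with $\varrho$ as in Theorem \ref{t:HS}. Theorem \ref{t:CDP} applies to the past and the future of $X$ with $\kappa=p$. It shows that the norm of the same operator from $L^p$ to $L^{p/(p-1)}$ is at most $2$. By the Riesz--Thorin theorem, its norm on $L^2$ satisfies
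\[
\rho(n)\le2\,\beta(n)^{(1-\varrho)/2}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:ind}}\label{Sec:ind}

Let $\gamma(0)=1$. Let $M_N$ be a fixed linear combination of values of $Z_N$, and let $V_N$ be a fixed linear combination of values of the components of $\mathbf S_N$. We show that
\begin{equation}\label{e:cf}
\sup_F\Big|\E\big[Fe^{iV_N}\big(e^{iM_N}-\E e^{iM_N}\big)\big]\Big|\longrightarrow0,
\end{equation}
where $F$ ranges over the $\mathcal M$-measurable variables with values in $[-1,1]$. Part (ii) follows by taking for $F$ the real and imaginary parts of $e^{i\langle v,\mathbf T_N\rangle}$. With $V_N=0$, we get (i) for trigonometric polynomials $\Psi$. The general case of (i) follows by tightness, since on any cube $\Psi$ is a uniform limit of trigonometric polynomials bounded by $\|\Psi\|_\infty+1$.

In (\ref{e:cf}) we may assume that $F$ is a function of $|X_V|$ for a finite set $V$. Use the decomposition (\ref{e:split}), and put $\tilde M=\E[M_N\mid Y]$ and $\tilde V=\E[V_N\mid Y]$. Then $\|M_N-\tilde M\|_2=O(N^{-d})$.

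We can write $V_N=N^{-1/2}\sum_{n\le KN}\psi_n(X_n)$, where the $\psi_n$ belong to a fixed finite set of functions orthogonal to $H_0$ and $H_1$. The summands are independent given $Y$. If $\psi=\sum a_kH_k$, then
\[
\E\Var(\psi(X_0)\mid Y_0)=\sum_kk!\,a_k^2\big(1-(1-\varepsilon)^k\big).
\]
Hence $\sup_N\|V_N-\tilde V\|_2\to0$ as $\varepsilon\to0$. It therefore suffices to prove (\ref{e:cf}) for each fixed small $\varepsilon$, with $\tilde M$ and $\tilde V$ in place of $M_N$ and $V_N$. We may then replace $F$ by $\E[F\mid Y]=\tilde F(Y_V)$.

Put $h_j=\E\tilde MY_j$ and $\partial_h=\sum_jh_j\partial_j$, and let $\varphi(u)=\E[\tilde Fe^{i\tilde V+iu\tilde M}]$. Gaussian integration by parts gives
\[
\varphi'(u)+u\,\E\tilde M^2\,\varphi(u)=i\,\E\big[(\partial_h\tilde F+i\tilde F\,\partial_h\tilde V)\,e^{i\tilde V+iu\tilde M}\big].
\]
Solving this equation, we obtain
\begin{equation}\label{e:ode}
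|\varphi(1)-\varphi(0)\,\E e^{i\tilde M}|\le\|\partial_h\tilde F\|_2+\|\partial_h\tilde V\|_2 .
\end{equation}
By Lemma \ref{l:coef}, $|h_j|\le KN^{d-1/2}(1+|j|/N)^{2d-1}$. Thus $\sup_jh_j^2\le KN^{2d-1}$ and $\sum_jh_j^2\le KN^{2d}$.

Let $\tilde\psi_n(y)=\E\psi_n(y+\sqrt\varepsilon\,\xi_0)$. The variable $\tilde\psi_n'(Y_n)=\varepsilon^{-1/2}\,\E[\psi_n(X_n)\xi_n\mid Y_n]$ is square-integrable. It is centered because $\psi_n$ is orthogonal to $H_1$. By the Hermite expansion, the covariance of two such variables at lag $k$ is $O((1+|k|)^{2d-1})$. Since $\partial_h\tilde V=N^{-1/2}\sum h_n\tilde\psi_n'(Y_n)$, we get
\[
\|\partial_h\tilde V\|_2^2\le KN^{-1}N^{2d-1}N^{1+2d}=KN^{4d-1}\to0 .
\]

Let $\Sigma$ be the covariance matrix of $Y_V$. Then $\omega_\Sigma(i,j)\le K(1+|i-j|)^{-a}$, uniformly in $V$, for some $a\in(4d,1)$. In case (a) this holds with $a=1/8$, because $\omega_\Sigma(i,j)\le\theta(|i-j|)$ for $i\ne j$. In case (b) it holds with $a=1-2d$, by Lemma \ref{l:grif}. Splitting the inner sum at $|i-j|=N$ gives
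\[
\sum_{i,j}h_i^2h_j^2\,\omega_\Sigma(i,j)\le KN^{2d}\big(N^{2d-1}N^{1-a}+N^{2d}N^{-a}\big)\le KN^{4d-a}\to0 .
\]
By Lemma \ref{l:key}(i), $\|\partial_h\tilde F\|_2\to0$ uniformly in $F$. Now (\ref{e:ode}) gives (\ref{e:cf}). \qed

\subsection{Proof of Theorem \ref{t:odd}}\label{Sec:odd}

As in \cite{BT16}, we look for an LRD transformation of $\{G(X_n)\}$, but we allow it to involve several terms. Let $\gamma(0)=1$. Applying $\arctan$ to a suitable component of $G$ and centering, we obtain a bounded centered function $u$ which is a function of $G$ and is not even. Put $u_j=\E u(X_0)H_j(X_0)$. Let $k$ be the Hermite rank of $u$, and let $m$ be the least odd index with $u_m\ne0$. Fix an even integer $p>m$.

Let $(\zeta_0,\dots,\zeta_p)$ be a Gaussian vector with standard marginals and small correlations $r=(r_{ab})_{a<b}$. Define
\[
\Psi(r,h)=\E\prod_{a=0}^pu(\zeta_a+h_a),\qquad b_a(r)=\frac{\partial\Psi}{\partial h_a}(r,0),\qquad b(r)=\sum_ab_a(r).
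\]
The projection of $\prod_au(\zeta_a)$ on the first Wiener chaos is $\sum_ab_a(r)\zeta_a$.

The function $\Psi$ is smooth near the origin and satisfies $\partial\Psi/\partial r_{ab}=\partial^2\Psi/\partial h_a\partial h_b$. Hence the Taylor series of $b$ at $r=0$ is
\[
\sum_{\mathbf n}\ \prod_{a<b}\frac{r_{ab}^{n_{ab}}}{n_{ab}!}\ \sum_{a}u_{n_a+1}\prod_{a'\ne a}u_{n_{a'}} .
\]
Here $\mathbf n=(n_{ab})$ runs over the loopless multigraphs on $\{0,\dots,p\}$, and $n_a$ is the degree of $a$.

In a nonzero term, all $p+1$ indices of $u$ are at least $k$. Their sum is $2|\mathbf n|+1$, where $|\mathbf n|$ is the number of edges. One of them is therefore odd, and hence at least $m$. Thus $2|\mathbf n|+1\ge m+pk$, and in the case of equality the product of the coefficients is $u_mu_k^p$.

Equality does occur. The sequence $(m-1,k,\dots,k)$ has an even sum, and none of its entries exceeds the sum of the others, so it is the degree sequence of a loopless multigraph. Consequently the lowest-order part of $b(r)$ is $u_mu_k^p$ times a nonzero homogeneous polynomial with nonnegative coefficients.

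Now take $\zeta_a=X_{a\ell}$. As $\ell\to\infty$, all the $r_{ab}$ are eventually positive and of exact order $\ell^{2d-1}$. We can therefore fix $\ell$ with $b(r)\ne0$. Put $L=p\ell$ and
\[
\Phi_n=\frac1{b(r)}\Big(\prod_{a=0}^pu(X_{n+a\ell})-\E\prod_{a=0}^pu(X_{a\ell})\Big).
\]
The first-chaos part of $\sum_{n=1}^N\Phi_n$ differs from $\sum_{n=1}^NX_n$ by $O(1)$ in $L^2$. The remainder of $\Phi_n$ has Hermite rank at least two, so its covariance at lag $j$ is $O(j^{4d-2})$ (Lemma 1 of \cite{Arc}). The sum of $N$ such remainders has variance $o(N^{1+2d})$. This proves the first claim.

It follows that the sums of $\Phi_n$ over $(-N-L,-L]$ and over $(N,2N]$, divided by $A(N)$, converge jointly to two positively correlated normal variables. If $\alpha(N)$ tended to zero, these limits would be independent. \qed

\appendix
\section{Gaussian estimates with absolute constants}\label{App:Gauss}

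We prove Lemmas \ref{l:dec} and \ref{l:energy}. Recall that $g(0)=1$ and $d\le1/4$, so that $|c_{\pm d}|\le Cd$. By Lemma \ref{l:coef}, we can choose $\ell_0$ such that for all $n\ge\ell_0$,
\begin{equation}\label{e:abs}
|q(n)|\le Cd\,n^{-1-2d},\qquad|\gamma(n)|\le Cn^{2d-1},\qquad\sum_{|j|\le n}|\gamma(j)|\le Cn^{2d}.
\end{equation}
By the Weierstrass theorem, there is a finitely supported real sequence $b$ with $g/2\le|\hat b|^2\le2g$. We increase $\ell_0$ so that $\ell_0\ge4$ and $b$ is supported in $[-\ell_0/4,\ell_0/4]$.

\begin{proof}[Proof of Lemma \ref{l:dec}]
For finitely supported $u$ and for $v\in\ell^2(\Z)$, put
\[
\|u\|_*^2=\frac1{2\pi}\int|\hat u|^2|1-e^{i\lambda}|^{-2d}d\lambda,\qquad
\mathcal E(v)=\frac1{2\pi}\int|\hat v|^2|1-e^{i\lambda}|^{2d}d\lambda .
\]
Then $\|u\|_*=\sup\{\langle u,v\rangle:\mathcal E(v)\le1\}$, and $\Var\langle u,X\rangle$ is within a factor $2$ of $\|b*u\|_*^2$.

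Convolution with $b$ enlarges supports by at most $\ell_0/4$. Points $i,j$ of two different enlarged sets $B_a'$ satisfy $|i-j|\ge\delta(1+|i|+|j|)/4$. By Theorem \ref{t:CDP}, it suffices to show that
\begin{equation}\label{e:orth}
\Big\|\sum_au_a\Big\|_*^2\le C\delta^{-2d}\sum_a\|u_a\|_*^2\qquad\text{whenever $u_a$ is supported in $B_a'$}.
\end{equation}

We need the Hardy inequality
\begin{equation}\label{e:hardy}
\sum_i(1+|i|)^{-2d}v_i^2\le C\,\mathcal E(v).
\end{equation}
For $d=1/4$, duality and (\ref{e:farima}) reduce it to the boundedness on $\ell^2$ of the matrix
\[
(1+|i|)^{-1/4}(1+|i-j|)^{-1/2}(1+|j|)^{-1/4}.
\]
This follows from Schur's test with the weights $(1+|j|)^{-1/2}$. Raising the resulting operator inequality to the power $4d\le1$, as the L\"owner--Heinz theorem permits, gives (\ref{e:hardy}) for all $d\le1/4$ with an absolute constant.

Let $\varphi(i)=\mathrm{sgn}(i)\log(1+|i|)$. The sets $\varphi(B_a')$ are at mutual distance at least $\delta/4$. The functions
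\[
\chi_a(i)=\big(1-8\delta^{-1}\dist(\varphi(i),\varphi(B_a'))\big)_+
\]
therefore have disjoint supports, and $\chi_a=1$ on $B_a'$. They satisfy
\[
\sum_a(\chi_a(i)-\chi_a(j))^2\le C\min\Big(1,\frac{(i-j)^2}{\delta^2(1+|i|)^2}\Big).
\]
By (\ref{e:farima}), $\mathcal E(v)=\frac12\sum_{i\ne j}w(i-j)(v_i-v_j)^2$, where $0\le w(n)\le Cd\,|n|^{-1-2d}$. In particular, $\sum_{n\neq0}w(n)\min(1,n^2/R^2)\le CR^{-2d}$ for all $R>0$. Write
\[
\chi_a(i)v_i-\chi_a(j)v_j=\chi_a(j)(v_i-v_j)+v_i(\chi_a(i)-\chi_a(j)).
\]
Together with (\ref{e:hardy}), this gives
\[
\sum_a\mathcal E(\chi_av)\le2\mathcal E(v)+C\delta^{-2d}\sum_i(1+|i|)^{-2d}v_i^2\le C\delta^{-2d}\mathcal E(v).
\]
Finally, $\langle\sum_au_a,v\rangle=\sum_a\langle u_a,\chi_av\rangle\le\sum_a\|u_a\|_*\,\mathcal E(\chi_av)^{1/2}$. The Cauchy--Schwarz inequality yields (\ref{e:orth}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:energy}]
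(i) For subintervals $J\subset B$ and $J'\subset B'$, let $S=\sum_{i\in J,\,j\in J'}q(i-j)X_iX_j$. By (\ref{e:abs}),
\[
|\E S|\le Cd\,|J||J'|/r^2\le Cd\sqrt{|J||J'|}/r .
\]
The covariance matrix of $X_{B\cup B'}$ has operator norm at most $2\sum_{|j|\le20r}|\gamma(j)|\le Cr^{2d}$. The matrix of the quadratic form $S$ has Hilbert--Schmidt norm at most $Cd\,r^{-1-2d}\sqrt{|J||J'|}$. The standard deviation of $S$ is at most $\sqrt2$ times the product of these two norms. By hypercontractivity for polynomials of degree two (see \cite{NP}),
\[
\|S\|_p\le Cpd\sqrt{|J||J'|}/r .
\]

Now halve $B$ repeatedly. The $a$-th generation has at most $2^a$ pieces, each of length at most $2^{1-a}|B|$. Every subinterval of $B$ is a disjoint union of pieces, with at most two from each generation. Do the same for $B'$. For $p\ge4$, bounding the maximum over each pair of generations by the $\ell^p$ norm gives
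\[
\|U(B,B')\|_p\le\frac{Cpd\sqrt{|B||B'|}}r\sum_{a,a'\ge0}2^{(a+a')/p}\,2^{-(a+a')/2}.
\]
The sum is bounded by an absolute constant. The case $p<4$ follows from the case $p=4$.

(ii) We may take $r=\dist(B,B')$. By stationarity, we may place the origin at an integer nearest to the middle of the gap between $B$ and $B'$. Let
\[
B_a=\{i\in B:\ 2^ar\le\dist(i,B')<2^{a+1}r\},
\]
and define $B_a'$ symmetrically. These sets are empty for $a\ge n:=\lceil\log_2(1+R/r)\rceil$. By (i),
\[
U(B_a,B'_{a'})=d\,2^{-|a-a'|/2}\,V_{aa'},\qquad\text{where }\|V_{aa'}\|_p\le Cp\text{ for all }p\ge1 .
\]
Hence $\E e^{c_1V_{aa'}}\le2$ for an absolute constant $c_1>0$.

Fix $k\in\Z$ and $e\in\{0,1\}$, and let $T_{k,e}$ be the sum of the $V_{a,a+k}$ over $a\equiv e\pmod 2$. For these $a$, the sets $B_a\cup B'_{a+k}$ satisfy the hypothesis of Lemma \ref{l:dec} with $\delta=1/5$. Thus $\E\exp(c_1T_{k,e}/\kappa)\le2^n$ for an absolute $\kappa$. We have
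\[
U(B,B')\le d\sum_{k,e}2^{-|k|/2}\,T_{k,e},\qquad\sum_{k,e}2^{-|k|/2}<12 .
\]
By convexity, $\E\exp\big(c_1U(B,B')/(12\kappa d)\big)\le2^n\le2(1+R/r)$.
\end{proof}

\section{Positive partial correlations of the standard models}\label{App:PPC}

We prove Proposition \ref{p:PPC}. Part (i) is (\ref{e:farima}) with $-d$ in place of $d$. For the other parts we use Kaluza's theorem \cite{Kal}: if $a_n>0$ and $a_n^2\le a_{n-1}a_{n+1}$ for all $n\ge1$, then
\[
\Big(\sum_{n\ge0}a_nz^n\Big)^{-1}=\frac1{a_0}-\sum_{n\ge1}b_nz^n\qquad\text{with all }b_n\ge0 .
\]

\begin{Lem}\label{l:kal}
Suppose that a regular series has $f(\lambda)=\sum_na_nz^n$ for $z=2\cos\lambda\in(-2,2)$, where $(a_n)$ is positive and log-convex. Then its partial correlations are positive.
\end{Lem}

\begin{proof}
Comparing coefficients gives $b_n\le a_n/a_0^2$, so the series for $1/f$ converges for $|z|<2$. Letting $z\uparrow2$ shows that $\sum b_n2^n\le1/a_0$. We may therefore integrate term by term. For $n\ge1$, this gives
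\[
q(n)=-\sum_{k\ge n,\ k-n\text{ even}}b_k\binom k{(k+n)/2}.
\]
By Lemma \ref{l:coef}, $q(n)<0$ for all large $n$. So $b_k>0$ for arbitrarily large $k$ of each parity, and hence $q(n)<0$ for every $n\ge1$.
\end{proof}

Put $y=t/(1+t^2)$. In part (ii) we have
\[
f=\int\frac{1-t^2}{1+t^2-tz}\,\mu(dt),\qquad a_n=\int\frac{1-t^2}{1+t^2}\,y^n\,\mu(dt).
\]
This sequence is log-convex by the Cauchy--Schwarz inequality, so Lemma \ref{l:kal} applies.

We turn to part (iii), where $0<d\le1/6$. For $n\ge1$,
\[
\gamma(n)=d(1+2d)\int_0^1\!\!\int_0^1(n-1+v+w)^{2d-1}\,dv\,dw=\int_0^1t^{n-1}\mu(dt),
\]
where $\mu$ is a constant multiple of the image of $(1-e^{-s})^2s^{-2-2d}\,ds$ under $t=e^{-s}$. Summing the Fourier series gives
\[
f=1+\int\frac{z-2t}{1+t^2-tz}\,\mu(dt),\qquad a_0=f(\pi/2),\qquad a_n=\int\frac{1-t^2}{(1+t^2)^2}\,y^{n-1}\mu(dt)\quad(n\ge1).
\]
Thus $(a_n)_{n\ge1}$ is log-convex, and only the inequality $a_1^2\le a_0a_2$ remains. We show that
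\begin{equation}\label{e:num}
a_1/a_0<0.15<a_2/a_1 .
\end{equation}

Let $p=2+2d$. The spectral density is proportional to $(2-z)\sum_{k\in\Z}|\lambda+2\pi k|^{-p}$. Put
\[
L(p)=1+3^{-p}+5^{-p}+\cdots,\qquad M(p)=1-3^{-p}+5^{-p}-\cdots .
\]
Expanding with $\lambda=\pi/2-z/2+O(z^3)$ gives $a_1/a_0=A-1/2$ and $a_2/a_0=B-A/2$, where
\[
A=\frac{p\,M(p+1)}{\pi L(p)},\qquad B=\frac{p(p+1)L(p+2)}{2\pi^2L(p)}.
\]
For $2<p\le7/3$ we have
\[
M(p+1)\le1-3^{-10/3}+5^{-3}<0.983,\qquad
L(p)\ge1+3^{-7/3}+5^{-7/3}+\frac12\int_7^\infty x^{-7/3}dx>1.128 .
\]
Hence $A<0.648$, which proves the first inequality in (\ref{e:num}).

The ratio $a_2/a_1$ is a weighted mean of $y=1/(2\cosh s)$, which decreases in $s$. The weight depends on $d$ only through the factor $s^{-2d}$. The ratio therefore increases with $d$, and it is at least its limit as $d\downarrow0$. At $p=2$ we have $A=1/2$ and $B=1/4$. By l'H\^opital's rule, the limit is
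\[
\frac{1/3-l_4-m_3}{1+2l_2+2m_3},\qquad\text{where }l_p=-\frac{L'(p)}{L(p)},\quad m_3=\frac{M'(3)}{M(3)}.
\]
Since $L(p)=(1-2^{-p})\zeta(p)$, with $\zeta$ the Riemann zeta function, we have $l_2=0.3389\ldots<0.34$ and $l_4=0.0174\ldots<0.02$. The series for $M'(3)$ alternates and $M(3)=\pi^3/32$, so
\[
0<m_3<\frac{32\log3}{27\pi^3}<0.042 .
\]
The limit thus exceeds $0.271/1.764>0.15$. This proves (\ref{e:num}), and Lemma \ref{l:kal} applies. \qed

\end{document}
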